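\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[The Szpiro ratio and points of small height]{The Szpiro ratio, and points of small height on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\h}{\hat{h}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field or a function field, whose height $h(E)$ is at most $\sigma$ times the logarithmic size of its set of bad primes. We prove that every rational point $P$ of infinite order satisfies $\h(P)\geq 10^{-6}\sigma^{-4}h(E)-C(\sigma)$. Here $C(\sigma)$ is independent of the field, and may be omitted over function fields. We also prove that the exponent $4$ cannot be lowered. This determines the true dependence on the Szpiro ratio in the theorem of Hindry and Silverman on Lang's height conjecture.
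\end{abstract}

\maketitle

\section{Introduction}

A basic question about an elliptic curve $E$ is how small the canonical height of a rational point can be without vanishing. Lang \cite{lang} conjectured that, over a fixed number field $K$, points of infinite order satisfy
\[\h(P)\geq c_1\log N\Delta_E-c_2,\]
where $\Delta_E$ is the minimal discriminant, and $c_1>0$ and $c_2$ depend only on $K$. The principal result towards this conjecture involves the conductor $\ff_E$, through the \emph{Szpiro ratio} $\log N\Delta_E/\log N\ff_E$.

\begin{thm}[Hindry and Silverman \cite{hs88}]
Let $K$ be a number field of degree $d$, and let $E/K$ be an elliptic curve with Szpiro ratio at most $\sigma$. Every point $P\in E(K)$ of infinite order satisfies $\h(P)\geq c(d,\sigma)\log N\Delta_E$, where $c(d,\sigma)>0$.
\end{thm}

They proved the same over function fields, where Szpiro's inequality then yields Lang's conjecture in characteristic zero. Their constant decays exponentially with $\sigma$, and one would like to know its real order of magnitude. David \cite{david} showed, by transcendence methods, that it decays no faster than $\sigma^{-5}$, and Petsche \cite{petsche} gave an elementary, explicit bound of order $\sigma^{-6}$ (we ignore logarithmic factors in both). Over function fields, Elkies \cite{elkies} found the smallest heights on surfaces of small discriminant degree, and Naskr\k{e}cki and Streng \cite{ns} have announced a bound polynomial in the genus of the base. For abelian varieties, see Looper and Yap \cite{ly}, and Gao and Gu \cite{gg}.

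We show that the correct exponent is $4$. So that nothing depends on the field, we include the $j$-invariant in the size of $E$. Over a number field of degree $d$, set
\[\delta(E)=\frac1d\log N\Delta_E,\qquad n(E)=\frac1d\sum_{\pf\mid\Delta_E}\log N\pf,\qquad h(E)=\max\{h(j_E),\delta(E)\},\]
all heights being absolute. By a function field we mean that of a curve over an algebraically closed field, of any characteristic. There, $h(E)=\delta(E)$ is the degree of the minimal discriminant, and $n(E)$ is the number of places of bad reduction.

\begin{theorem}\label{main}
For every $\sigma\geq1$ there is a constant $C(\sigma)$ with the following property. Let $K$ be a number field or a function field, let $E/K$ be an elliptic curve with $h(E)\leq\sigma n(E)$, and let $P\in E(K)$ have infinite order. Then
\[\h(P)\geq\frac{h(E)}{10^{6}\sigma^4}-C(\sigma).\]
If $K$ is a function field, the term $C(\sigma)$ may be omitted.
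\end{theorem}

For the classical Szpiro ratio, which does not see the archimedean places, we obtain the following.

\begin{theorem}\label{classical}
There is an absolute constant $c>0$ such that, if $K$ is a number field of degree $d$ and $\sigma\geq1$, then for all but finitely many elliptic curves $E/K$ with $\log N\Delta_E\leq\sigma\log N\ff_E$, every $P\in E(K)$ of infinite order satisfies
\[\h(P)\geq\frac{c\,h(E)}{\sigma^4+d^2}.\]
\end{theorem}

In the other direction, only the numerical factor in Theorem~\ref{main} can be improved.

\begin{theorem}\label{sharp}
There is an absolute constant $c'$ such that, for every sufficiently large $\sigma$, there are number fields $K$, elliptic curves $E/K$, and points $P\in E(K)$, with $h(E)$ arbitrarily large, satisfying
\[h(E)\leq\sigma n(E)\qquad\text{and}\qquad 0<\h(P)\leq c'\sigma^{-4}h(E).\]
The degrees of these fields are bounded in terms of $\sigma$. There are also such examples over complex function fields.
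\end{theorem}

\begin{remark}
Over number fields our lower bounds concern curves of large height. Unlike the bounds of David and Petsche, they carry an additive constant, for which the proof gives no value. Also, the field in Theorem~\ref{sharp} varies, as Szpiro's conjecture says it must. We do not prove Lang's conjecture.
\end{remark}

Theorems~\ref{main} and \ref{classical} come from an equidistribution statement for a single point. At each place $v$ with $|j_E|_v>1$, the point $P$ has a position $\pm x_v(P)\in\RR/\ZZ$. At a multiplicative prime, this records the component of the special fibre through which $P$ passes. Weighting these positions by $\log|j_E|_v$ gives a probability measure $m_P$, and we write $\Dcal(m_P)$ for its mean square discrepancy from Lebesgue measure. Precise definitions are in Section~\ref{outline}.

\begin{theorem}\label{equi}
Let $P\in E(K)$ have infinite order. If $K$ is a function field and $j_E$ is non-constant, then
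\[\Dcal(m_P)\leq31\,\frac{\h(P)}{h(j_E)}.\]
For every $\epsilon>0$ there is an $H(\epsilon)$ such that, if $K$ is any number field and $h(j_E)\geq H(\epsilon)$, the same inequality holds with $\epsilon$ added to the right-hand side.
\end{theorem}

Discrepancy estimates are usually proved by comparing a point with its own conjugates, as in Hindry and Silverman \cite{hs90} or Baker and Petsche \cite{bp}. The diagonal then leaves an error term, which is small only for points of large degree. Theorem~\ref{equi} has no such term. It is therefore essential that $P$ have infinite order: the identity has height $0$ and discrepancy $\frac1{12}$.

\section{Notation and outline of the argument}\label{outline}

If $K$ is a number field, the absolute values $|\cdot|_v$ extend the standard ones on $\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. If $K$ is a function field, then $\log|\cdot|_v=-\ord_v$ and $n_v=1$, so that the height of a function is its degree. We write $j=j_E$, and normalize $\h$ to be half the height of the $x$-coordinate, up to a bounded function. Implied constants are absolute unless we say otherwise.

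Suppose that $|j|_v>1$. Then $E(\overline{K}_v)\cong\overline{K}_v^*/q^\ZZ$. For non-archimedean $v$ this is Tate's uniformization, and $|q|_v=|j|_v^{-1}$. For archimedean $v$ we take $q=e^{2\pi i\tau}$, with $\tau$ in the usual fundamental domain, and $\log|1/q|_v=\log|j|_v+O(1)$. If $P$ corresponds to $u$, put
\[x_v(P)=\frac{\log|u|_v}{\log|q|_v}\in\RR/\ZZ.\]
This is a homomorphism in $P$. When $h(j)>0$, we define
\[m_P=\frac{1}{h(j)}\sum_{|j|_v>1}n_v\log|j|_v\,\frac{[x_v(P)]+[-x_v(P)]}{2},\qquad \eta(P)=\frac{\h(P)}{h(j)},\]
where $[x]$ is the unit mass at $x$. Over a function field, neither $m_P$ nor $\eta(P)$ is changed by a finite extension of $K$, or by an isomorphism of curves over $\overline K$.

Let $\beta$ be the periodic function given, for $0\leq x\leq1$, by
\[\beta(x)=\frac12\Big(x^2-x+\frac16\Big)=\frac{1}{2\pi^2}\sum_{n\geq1}\frac{\cos2\pi nx}{n^2}.\]
For even measures on $\RR/\ZZ$, whose Fourier coefficients are real, set
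\begin{equation}\label{pairing}
\langle m,m'\rangle=\iint\beta(x-y)\,dm(x)\,dm'(y)=\frac1{2\pi^2}\sum_{n\geq1}\frac{\widehat m(n)\widehat{m'}(n)}{n^2},
\end{equation}
and $\Dcal(m)=\langle m,m\rangle$. On probability measures, $\Dcal$ is weakly continuous and at most $\frac1{12}$.

We use the decomposition $\h(P)=\sum_vn_v\lambda_v(P)$, for $P\neq\Ocal$, and the following properties of the N\'eron functions \cite[Chapter VI]{advanced}.
\begin{enumerate}
\item[(N1)] If $v$ is non-archimedean and $P$ has non-singular reduction on a minimal model, then $\lambda_v(P)\geq\frac1{12}\log|1/\Delta_E|_v$.
\item[(N2)] At a place of multiplicative reduction, $\lambda_v(P)\geq\beta(x_v(P))\log|j|_v$.
\item[(N3)] At an archimedean place, $\lambda_v(P)\geq\beta(x_v(P))\log|j|_v-O(1)$ if $|j|_v>1$, and $\lambda_v(P)\geq-O(1)$ otherwise.
\end{enumerate}
Over a function field, the difference between the two sides of (N1) or (N2) is the local intersection number of $P$ with the identity section.

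The argument runs as follows. A pair $(E,P)$ over a function field traces out a curve on the universal elliptic curve. Two different curves intersect non-negatively, and this bounds $\langle m_P,m_{P'}\rangle$ in terms of heights. We want to take $P'=P$, which is not allowed. However, dividing a Tate curve by $\mu_\ell$ does not change $x_v$, so the images of $P$ under $\ell$-isogenies give different curves with much the same measure. The isogenies thus play the part of Frobenius in Dobrowolski's work on Lehmer's problem \cite{dob}. This is carried out in Section~\ref{isog}. In Section~\ref{transfer} we show that a sequence of points over number fields behaves, numerically, like a limit of such curves, which completes the proof of Theorem~\ref{equi}.

If the Szpiro ratio is about $\sigma$, then typically the $x_v(P)$ are fractions with denominator about $\sigma$. There are about $\sigma^2$ of these, which forces a mean square discrepancy of order at least $\sigma^{-4}$. Section~\ref{lower} makes this precise. In Section~\ref{construction} we realize the extremal distribution by an ample curve on a blown-up elliptic surface.

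\section{Isogenies and equidistribution}\label{isog}

In this section all fields are function fields over one algebraically closed field $k$, and all $j$-invariants are non-constant. Points of infinite order then have positive height.

\begin{lemma}\label{positive}
Let $P\in E(K)$ and $P'\in E'(K')$, and suppose that $\eta(P)\neq\eta(P')$. Then
\[\langle m_P,m_{P'}\rangle\leq\eta(P)+\eta(P').\]
\end{lemma}

\begin{proof}
Let $F=k(J)$, and fix an elliptic curve $E_J/F$ with invariant $J$. We regard $K$ and $K'$ as finite extensions of $F$, by sending $J$ to $j_E$ and to $j_{E'}$. Both curves become isomorphic to $E_J$ over $\overline F$. So we may assume that $P,P'\in E_J(L)$, where $L/F$ is a finite normal extension over which $E_J$ is semistable. Over $L$ we have $h(J)=[L:F]$, and the bad places are the poles of $J$.

Let $s,t\in G=\operatorname{Aut}(L/F)$. The points $P^s$ and $P'^t$ have different heights, so that $P^s\pm P'^t\neq\Ocal$. By (N1) and (N2),
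\[\h(P^s\pm P'^t)\geq\sum_{|J|_w>1}\beta\big(x_w(P^s)\pm x_w(P'^t)\big)\log|J|_w.\]
Average over $s$, $t$, and the sign. By the parallelogram law, the left side becomes $\h(P)+\h(P')$. The group $G$ is transitive on the poles of $J$. Hence, for each fixed $w$, the points $\pm x_w(P^s)$ are distributed according to $m_P$, and the points $\pm x_w(P'^t)$ according to $m_{P'}$. The right side therefore becomes $h(J)\langle m_P,m_{P'}\rangle$.
\end{proof}

\begin{lemma}\label{hecke}
Let $\ell$ be a prime other than the characteristic, and suppose that $E/K$ is semistable with $E[\ell]\subseteq E(K)$. Let $P_0,\dots,P_\ell$ be the images of $P$ on the quotients $E_0,\dots,E_\ell$ of $E$ by its subgroups of order $\ell$. Then $\eta(P_i)=\ell\eta(P)$ for each $i$, and
\[\sum_{i=0}^\ell m_{P_i}=\ell\,m_P+m_{\ell P}.\]
\end{lemma}

\begin{proof}
For a semistable curve, $h(j)$ is twelve times the degree of the sheaf of invariant differentials on the N\'eron model. An isogeny of degree $\ell$ induces an isomorphism of these sheaves, since its composite with the dual isogeny does. So $h(j_{E_i})=h(j_E)$, and the first claim follows from $\h(P_i)=\ell\h(P)$.

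Let $v$ be a pole of $j_E$, with Tate parameter $q$. The quotient by $\mu_\ell$ has parameter $q^\ell$, and the isogeny is $u\mapsto u^\ell$. The image of $P$ has position $x_v(P)$, and weight $\ell\log|j_E|_v$. The other $\ell$ quotients have as parameters the $\ell$th roots of $q$, and the isogenies are $u\mapsto u$. On each of them, the image of $P$ has position $\ell x_v(P)$, and weight $\ell^{-1}\log|j_E|_v$. Now sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi} for function fields]
Choose $\ell\in\{2,3\}$ different from the characteristic, and extend $K$ so that Lemma~\ref{hecke} applies. Write $\eta=\eta(P)>0$. Put $b_n=\widehat{m_P}(n)/n$ for positive integers $n$, and $b_n=0$ for all other positive rationals. For an integer $r\geq1$, let
\[S_r=\frac1{2\pi^2}\sum_nb_nb_{rn}.\]
By \eqref{pairing}, $\langle m_P,m_{rP}\rangle=rS_r$, and in particular $S_1=\Dcal(m_P)$.

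Apply Lemma~\ref{positive} to $P$ and each $P_i$, and add. By Lemma~\ref{hecke}, this gives
\[\ell(S_1+S_\ell)\leq(\ell+1)^2\eta.\]
Applied to $P$ and $\ell^2P$, Lemma~\ref{positive} gives
\[\ell^2S_{\ell^2}\leq(1+\ell^4)\eta.\]
Finally, we have a form of the classical inequality $3+4\cos\theta+\cos2\theta\geq0$, namely
\[3S_1+4S_\ell+S_{\ell^2}=\frac1{4\pi^2}\sum_{n\in\QQ_{>0}}(b_n+2b_{\ell n}+b_{\ell^2n})^2\geq0.\]
Combining the three,
\[S_1\leq4(S_1+S_\ell)+S_{\ell^2}\leq\left(\frac{4(\ell+1)^2}{\ell}+\ell^2+\frac1{\ell^2}\right)\eta\leq31\eta.\qedhere\]
\end{proof}

\section{Passing to number fields}\label{transfer}

Lemma~\ref{positive} has no direct analogue over a number field, since $j_{E_i}$ need not be conjugate to $j_E$. Instead, we express everything through Weil heights on one surface. In this section the characteristic is zero, and $j\neq0,1728$.

Write $E$ as $y^2=x^3-\frac{c_4}{48}x-\frac{c_6}{864}$, and for $P\neq\Ocal$ put
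\[\xi(P)=-\frac{c_4}{c_6}x(P)-\frac1{12}.\]
This is unchanged by twisting, and the point $(j,\xi)$ of the affine plane determines the pair $(E,P)$ up to isomorphism over $\overline K$. The function $\xi_n=\xi(nP)$ lies in $\QQ(j,\xi)$, and is regular wherever $nP\neq\Ocal$.

On the model with $c_4=-c_6=j/(j-1728)$, the standard comparison between the canonical and Weil heights \cite{zimmer} reads $\h(P)=\frac12h(\xi)+O(h(j)+1)$. Applied to $NP$, it gives
\begin{equation}\label{approx}
\h(P)=\frac{h(\xi_N)}{2N^2}+O\left(\frac{h(j)+1}{N^2}\right).
\end{equation}
The measure $m_P$ can also be read from heights. Let $\|x\|$ be the distance from $x$ to the nearest integer.

\begin{lemma}\label{moments}
If $P$ has infinite order, $h(j)>0$, and $n\geq1$, then
\[2h(j)\int\|nx\|\,dm_P(x)=h(1:j:j\xi_n^2)-h(1:j\xi_n^2)+O(1).\]
Over a function field there is no error term.
\end{lemma}

\begin{proof}
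Replacing $P$ by $nP$, we may take $n=1$. A place with $|j|_v\leq1$ contributes nothing to the difference of heights. Any other place contributes $-2n_v\log\theta_v$, where
\[\theta_v=\min\big\{1,\max\{|\xi|_v,|j|_v^{-1/2}\}\big\}.\]
Changing the sign of $P$ if needed, choose its parameter $u$ with $|q|_v^{1/2}\leq|u|_v\leq1$, so that $\log|u|_v=\|x_v(P)\|\log|q|_v$. It suffices to show that $\theta_v=|u|_v$ at non-archimedean places, and that $\log\theta_v=\log|u|_v+O(1)$ at archimedean ones.

On the Tate curve \cite[Chapter V]{advanced}, both $c_4$ and $-c_6$ lie in $1+12q\ZZ[[q]]$, and
\[x(P)=\frac1{12}+\sum_{i\in\ZZ}\frac{q^iu}{(1-q^iu)^2}-2\sum_{i\geq1}\frac{iq^i}{1-q^i}.\]
It follows that
\[\xi=\frac{u}{(1-u)^2}\big(1+O(q)\big)+O(q/u),\]
with implied constants $1$ in the non-archimedean case. In that case, $|\xi|_v\geq1$ if $|u|_v=1$; $|\xi|_v=|u|_v$ if $|q|_v^{1/2}<|u|_v<1$; and $|\xi|_v\leq|u|_v$ if $|u|_v=|q|_v^{1/2}$. So $\theta_v=|u|_v$.

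At an archimedean place, the claim is trivial if $|j|_v$ is bounded, so let $|q|_v$ be small. If $|u|_v$ exceeds a large constant multiple of $|q|_v^{1/2}$, the first term of the expansion dominates, and $\min\{1,|\xi|_v\}$ is comparable to $|u|_v$. Otherwise $\xi=O(|q|_v^{1/2})$, and both $\theta_v$ and $|u|_v$ are comparable to $|q|_v^{1/2}$.
\end{proof}

The next lemma is a simple case of a principle familiar from the theory of globally valued fields \cite{gvf}, that limits of heights are intersection numbers.

\begin{lemma}\label{limit}
Let $(E_i,P_i)$ be pairs over number fields, with $P_i$ of infinite order, and let $z_i$ be the corresponding points of the plane. Suppose that $h(j(z_i))\to\infty$, and that $h(\xi(z_i))/h(j(z_i))$ is bounded. Let $\phi_1,\dots,\phi_r$ be rational maps over $\QQ$ from the plane to projective spaces, regular at every $z_i$. Then some limit point of the vectors
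\[\left(\frac{h(\phi_1(z_i))}{h(j(z_i))},\dots,\frac{h(\phi_r(z_i))}{h(j(z_i))}\right)\]
is a limit of the corresponding vectors for pairs $(E,P)$ over complex function fields, with $j_E$ non-constant and $P$ of infinite order.
\end{lemma}

\begin{proof}
Suppose first that infinitely many $z_i$ lie on an irreducible curve $Z$. Then $j$ is non-constant on $Z$. The generic point of $Z$ gives a pair $(E,P)$ over an extension of degree at most two of $\CC(Z)$, and $P$ has infinite order because the $P_i$ do. On a curve, $h(\phi(z))/h(j(z))$ tends to $\deg\phi/\deg j$ as $h(j(z))\to\infty$, and so this pair has the required vector.

Otherwise, every proper closed subset contains only finitely many $z_i$. Let $Y\to\PP^1\times\PP^1$ be a birational morphism from a smooth projective surface on which the $\phi_s$ are morphisms. The pull-back $A$ of $\Ocal(1,1)$ is big, so for any divisor $L$, both $aA+L$ and $aA-L$ are equivalent to effective divisors for some $a\geq1$. The height attached to an effective divisor is bounded below off its support. Hence $h_L(z_i)/h(j(z_i))$ is bounded, and we let $\alpha(L)$ be its limit along a fixed non-principal ultrafilter.

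The function $\alpha$ is additive, and non-negative on effective classes, and so on ample ones. If $L$ is numerically trivial and $H$ is ample, then $H+aL$ is ample for all $a\in\ZZ$, whence $\alpha(L)=0$. Thus $\alpha$ is intersection with a real numerical class, and this class is nef. By Kleiman's theorem it is a limit of positive multiples of very ample classes. A very general complex curve in one of these classes is irreducible, has $j$ non-constant, and is none of the countably many curves on which $P$ is torsion. These curves supply the pairs that we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi} for number fields]
If the statement fails, there are $\epsilon>0$ and pairs $(E_i,P_i)$, with $P_i$ of infinite order, such that $h(j_{E_i})\to\infty$ and
\[\Dcal(m_{P_i})>31\eta(P_i)+\epsilon.\]
In particular, the $\eta(P_i)$ are bounded. Passing to a subsequence, we may assume that $\eta(P_i)\to\eta$ and $m_{P_i}\to m$, so that $\Dcal(m)\geq31\eta+\epsilon$.

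Fix $N$. By \eqref{approx}, Lemma~\ref{limit} applies to our sequence, and we use it for the maps $\xi_N$, $(1:j:j\xi_n^2)$, and $(1:j\xi_n^2)$, for $n\leq N$. In view of \eqref{approx} and Lemma~\ref{moments}, we obtain a point $P'_N$ of infinite order, over a complex function field, with
\[\eta(P'_N)=\eta+O(1/N),\qquad\left|\int\|nx\|\,dm_{P'_N}-\int\|nx\|\,dm\right|\leq\frac1N\quad(n\leq N).\]
M\"obius inversion of the Fourier series of $\|x\|$ gives the uniformly convergent expansion
\[\cos2\pi x=\frac{\pi^2}{2}\sum_{n\text{ odd}}\frac{\mu(n)}{n^2}\Big(\frac14-\|nx\|\Big).\]
Our measures are even, and so $m_{P'_N}\to m$ as $N\to\infty$. Section~\ref{isog} shows that $\Dcal(m_{P'_N})\leq31\eta(P'_N)$. Hence $\Dcal(m)\leq31\eta$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{classical}}\label{lower}

For $a\in\QQ/\ZZ$, let $q_a$ be the order of $a$, that is, its denominator.

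\begin{lemma}\label{atoms}
Let $m$ be an even probability measure with finite support, with mass $m_a$ at $a$, and let $\rho=\sum_{a\in\QQ/\ZZ}m_a/q_a$. Then
\[\Dcal(m)\geq\frac1{12}\sum_am_a^3\qquad\text{and}\qquad\Dcal(m)\geq\frac{\rho^4}{768}.\]
\end{lemma}

\begin{proof}
Let $f$ be the periodic function of mean zero with derivative $m-dx$. By Parseval's identity, $\Dcal(m)=\int_0^1f^2\,dx$. Now $f$ jumps up by $m_a$ at each $a$, and has slope $-1$ in between. Being periodic, it passes almost every level as often going down as going up. Therefore
\[\int_0^1f^2\,dx=\sum_a\int_{f(a^-)}^{f(a^+)}s^2\,ds\geq\frac1{12}\sum_am_a^3.\]

For the second claim, we may suppose that $\rho>0$. Put $Q=2/\rho$. The points with $q_a>Q$ contribute at most $\rho/2$ to $\rho$. There are at most $r$ points of order $r$, so H\"older's inequality gives
\[\frac\rho2\leq\Big(\sum_am_a^3\Big)^{1/3}\Big(\sum_{r\leq Q}r^{-1/2}\Big)^{2/3}\leq\big(48\,Q\,\Dcal(m)\big)^{1/3}.\]
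Cubing gives the result.
\end{proof}

Write $n(E)=n_{\mathrm{m}}+n_{\mathrm{a}}$, according as the reduction is multiplicative or additive. The additive places are handled by the averaging argument of Hindry and Silverman \cite{hs88, hs90}.

\begin{lemma}\label{additive}
If $\sigma\geq1$, $n_{\mathrm a}\geq h(E)/(2\sigma)$, and $P\in E(K)$ has infinite order, then
\[\h(P)\geq\frac{h(E)}{18432\,\sigma^3}-O(1).\]
Over a function field there is no error term.
\end{lemma}

\begin{proof}
At an additive place, the component group has order at most $4$, and $\ord_v\Delta_E\geq2$. So (N1) applies to all multiples of $R=12P$, and these places contribute at least $n_{\mathrm a}/6$ to each $\h(rR)$. The Fej\'er kernel is non-negative, and so the Fourier series of $\beta$ gives
\[\sum_{r=1}^{M-1}\Big(1-\frac rM\Big)\beta(rx)\geq-\frac1{24}\]
for all $x$ and $M$. Using (N1)--(N3) at the remaining places, we find that
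\[12M^3\h(P)\geq\sum_{r=1}^{M-1}\Big(1-\frac rM\Big)\h(rR)\geq\frac{M-1}{12}\,n_{\mathrm a}-\frac{h(j)}{24}-O(M),\]
where the error comes only from archimedean places. Take $M=\lceil2\sigma\rceil+1\leq4\sigma$. The right side is then at least $h(E)/24-O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $h(E)>0$ and, by Lemma~\ref{additive}, that $n_{\mathrm m}\geq h(E)/(2\sigma)$. Note that $n_{\mathrm m}\leq h(j)\leq h(E)$.

At a multiplicative place, Tate's uniformization is defined over an unramified extension of $K_v$. Hence the order of $x_v(P)$ divides $\ord_v\Delta_E$. The weight $n_v\log|j|_v$ is $\ord_v\Delta_E$ times the contribution of $v$ to $n_{\mathrm m}$. It follows that the quantity $\rho$ of Lemma~\ref{atoms}, for the measure $m_P$, satisfies
\[\rho\geq\frac{n_{\mathrm m}}{h(j)}\geq\frac1{2\sigma}.\]

Let $\epsilon=(2\sigma)^{-4}/1536$. If $K$ is a number field and $h(j)<H(\epsilon)$, then $h(E)\leq2\sigma H(\epsilon)$, and the theorem holds with a suitable $C(\sigma)$. In every other case, Theorem~\ref{equi} and Lemma~\ref{atoms} give
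\[31\,\eta(P)\geq\frac{\rho^4}{768}-\epsilon\geq\frac{\rho^4}{1536}.\]
Consequently
\[\h(P)\geq\frac{n_{\mathrm m}^4}{47616\,h(j)^3}\geq\frac{h(E)}{761856\,\sigma^4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Only finitely many curves over $K$ have bounded $h(E)$, so we may assume that $h(E)$ is large in terms of $\sigma$ and $d$.

Suppose first that $h(E)\leq2\delta(E)$. The exponent of $\pf$ in $\ff_E$ is at most $2+3\ord_\pf3+6\ord_\pf2$ \cite[Theorem IV.10.4]{advanced}, and so $\frac1d\log N\ff_E\leq2n(E)+O(1)$. Thus $h(E)\leq5\sigma n(E)$ once $h(E)$ is large, and Theorem~\ref{main} applies.

Otherwise, $h(E)=h(j)>2\delta(E)$. The finite places contribute at most $\delta(E)$ to $h(j)$. So the archimedean places give $m_P$ a mass of at least $\frac12$, on at most $2d$ points. By Lemma~\ref{atoms}, $\Dcal(m_P)\geq1/(384d^2)$, and we apply Theorem~\ref{equi} with $\epsilon=1/(768d^2)$.
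\end{proof}

\section{The proof of Theorem~\ref{sharp}}\label{construction}

Start with the fractions $\frac01$ and $\frac11$, and repeatedly insert the mediant $\frac{p+p'}{r+r'}$ between neighbours $\frac pr$ and $\frac{p'}{r'}$. We call a subset $A\subseteq\QQ/\ZZ$ obtained in this way, with at least three elements, a \emph{Farey partition}. Neighbours $a$ and $b$ in such a set are at distance $1/(q_aq_b)$. Let $w_a$ be the mean length of the two intervals adjacent to $a$, and let $T(A)$ be the sum of the cubes of the lengths of all the intervals.

The blow-ups in the next proof are those used by Burgos Gil, Kramer, and K\"uhn \cite{bkk} to study the metric on the bundle of Jacobi forms.

\begin{lemma}\label{examples}
For each Farey partition $A$ there are semistable elliptic curves $E$ over function fields $K/\overline\QQ$, with $h(E)$ arbitrarily large, and points $P\in E(K)$, such that
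\[\frac{n(E)}{h(E)}=\sum_{a\in A}\frac{w_a}{q_a}\qquad\text{and}\qquad\frac{\h(P)}{h(E)}=\frac{T(A)}{6}.\]
\end{lemma}

\begin{proof}
Take a rational elliptic surface over $\PP^1_{\overline\QQ}$ with twelve nodal fibres. Its identity section $\Ocal$ has $\Ocal^2=-1$. In each singular fibre, label the two branches at the node by $\frac01$ and $\frac11$. For each insertion of a mediant, blow up the corresponding node, and label the exceptional curve by the mediant. We obtain a smooth surface $Y\to\PP^1$, each of whose singular fibres is a cycle of curves $C_a$, for $a\in A$, with multiplicities $q_a$. The section $\Ocal$ meets $C_0$.

Let $g$ be the function on $\RR/\ZZ$ which agrees with $\beta$ on $A$, and is affine on each interval of the partition. On such an interval $[a,b]$, we have
\begin{equation}\label{chord}
g(x)-\beta(x)=\tfrac12(x-a)(b-x)\geq0.
\end{equation}
Define $\QQ$-divisors
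\[V=\sum_{\text{singular fibres}}\ \sum_{a\in A}q_a\,g(a)\,C_a,\qquad L=\Ocal+V.\]

Let $\Gamma\subseteq Y$ be an irreducible horizontal curve. It defines a point $P$ on the generic fibre $E$, over the function field of $\Gamma$. Suppose that the branch of $\Gamma$ at a place $v$ meets neighbouring components, labelled $\frac pr$ and $\frac{p'}{r'}$, with multiplicities $i$ and $i'$, one of which may be zero. Then
\begin{equation}\label{branch}
\log|j|_v=ir+i'r',\qquad x_v(P)=\frac{ip+i'p'}{ir+i'r'},
\end{equation}
for a suitable choice of the sign of $x_v$. Indeed, $u$ and $q/u$ are formal coordinates at the original node, and $u$ and $q$ vanish to orders $p$ and $r$ along the curve labelled $\frac pr$. Since $g$ is affine between neighbours, the branch meets $V$ with multiplicity $g(x_v(P))\log|j|_v$. On the other hand, the exact forms of (N1) and (N2) give
\[\h(P)=\Gamma\cdot\Ocal+\sum_{|j|_v>1}\beta(x_v(P))\log|j|_v.\]
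This also holds for $\Gamma=\Ocal$, as $\beta(0)=\frac1{12}$. Therefore
\begin{equation}\label{horizontal}
L\cdot\Gamma=\h(P)+\sum_{|j|_v>1}(g-\beta)(x_v(P))\log|j|_v\geq0.
\end{equation}

Next, let $a^-$ and $a^+$ be the neighbours of $a\in A$. As $C_a$ has intersection zero with the whole fibre, $q_aC_a^2=-q_{a^-}-q_{a^+}$. Hence
\[V\cdot C_a=q_{a^+}\big(g(a^+)-g(a)\big)+q_{a^-}\big(g(a^-)-g(a)\big),\]
which is $1/q_a$ times the jump in the slope of $g$ at $a$. The slope on $[a,b]\subseteq[0,1]$ is $(a+b-1)/2$. So the jump is $w_a$ if $a\neq0$, and $w_0-1$ if $a=0$. Adding the contribution of $\Ocal$, we have in all cases
\begin{equation}\label{vertical}
L\cdot C_a=w_a/q_a>0.
\end{equation}
Also $L\cdot F=1$, where $F$ is a fibre. By \eqref{horizontal} we have $L\cdot\Ocal=0$, and so \eqref{vertical} and \eqref{chord} give
\[L^2=L\cdot V=12\sum_{a\in A}w_ag(a)=12\int_0^1g\,dx=12\int_0^1(g-\beta)\,dx=T(A).\]

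We have shown that $L$ is nef, and ample relative to $\PP^1$. Thus $L+tF$ is ample for large $t$. Taking convex combinations with $L$, it is ample for every rational $t>0$. Let $\Gamma$ be a general member of $|N(L+T(A)F)|$, for $N$ large and divisible. By Bertini's theorem, $\Gamma$ is smooth and irreducible, misses the nodes of the fibres, and meets every $C_a$ transversally.

The curve $E$ is semistable over the function field of $\Gamma$, which has degree $N$ over $\overline\QQ(\PP^1)$. So $h(E)=12N$. By \eqref{vertical}, $n(E)=12N\sum_aw_a/q_a$. By \eqref{branch}, each $x_v(P)$ lies in $A$, where $g=\beta$. So \eqref{horizontal} gives $\h(P)=L\cdot\Gamma=2NT(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Q=\lfloor\sigma/17\rfloor$, and suppose that $Q\geq3$. Begin with the Farey partition consisting of all fractions with denominator at most $Q$, and insert mediants into intervals longer than $Q^{-2}$ until none remain. The resulting partition $A$ has $T(A)\leq Q^{-4}$.

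Let $a$ be one of the original fractions, and let $b$ be its right-hand neighbour at some stage. At the start $q_aq_b\leq Q^2$. A subdivision of $[a,b]$ occurs only if $q_aq_b<Q^2$, and it increases this product by $q_a^2\leq Q^2$. So at the end $q_aq_b\leq2Q^2$, and $w_a\geq1/(4Q^2)$. There are at least $Q^2/4$ original fractions, whence
\[\sum_{a\in A}\frac{w_a}{q_a}\geq\frac1{16Q}.\]
Lemma~\ref{examples} now gives pairs $(E,P)$ over function fields, with $h(E)$ arbitrarily large, and
\begin{equation}\label{ratios}
\frac{h(E)}{n(E)}\leq16Q<\sigma,\qquad0<\frac{\h(P)}{h(E)}\leq\frac1{6Q^4}.
\end{equation}
Extending the constants to $\CC$ proves the last claim of the theorem.

It remains to specialize one such pair without losing the size of the conductor. From here on, implied constants may depend on the pair. Let $k$ be a number field over which the base curve $\Gamma$, the pair $(E,P)$, and each point of the set $S$ of bad places are defined. Choose $\phi\in k(\Gamma)$ with a simple zero at every $s\in S$. For a suitable integer $M$, divisible by the primes ramified in $k$, everything spreads out over $\Ocal_k[1/M]$ as follows. The curve $\Gamma$ is smooth and proper, and the points of $S$ are disjoint sections. The function $\phi$ is a finite morphism to $\PP^1$, \'etale along $S$. The curve $E$ has a semistable model with discriminant divisor $\sum_s\ord_s(\Delta_E)\,s$.

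For a large prime $p$, choose $t\in\Gamma(\overline\QQ)$ with $\phi(t)=p$, and consider $(E_t,P_t)$ over $K=k(t)$. This field has bounded degree. At a place $v\nmid M\infty$, the point $t$ can meet a section $s\in S$ only if $v\mid p$. If it does, then $v$ is unramified over $p$ by Hensel's lemma, and the intersection multiplicity is $\ord_vp=1$. At a place $v\mid M\infty$ we have $|\phi(t)|_v\geq1$. So $t$ stays away from $S$, and $|j(t)|_v$ is bounded. As $[K:\QQ]$ is bounded, these places contribute $O(1)$ to $\delta(E_t)$ and to $n(E_t)$. Thus, if $h_s$ is a Weil height for the divisor $s$,
\[h(E_t)=h(j(t))+O(1),\qquad n(E_t)=\sum_{s\in S}h_s(t)+O(1).\]

Put $H=\log p/\deg\phi$, and let $p\to\infty$. Heights on a curve are asymptotically proportional to degrees, so that $h(E_t)\sim h(E)H$ and $n(E_t)\sim n(E)H$. By Silverman's theorem on the variation of the canonical height \cite{spec}, also $\h(P_t)\sim\h(P)H$. The two ratios for $(E_t,P_t)$ therefore converge to those in \eqref{ratios}, while $h(E_t)\to\infty$. This proves the theorem.
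\end{proof}

\end{document}
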